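\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Zak}{\mathsf{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\covol}{covol}
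\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\title[The converse of the Balian--Low theorem]{The converse of the Balian--Low theorem for lattices in nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which lattices in a nilpotent Lie group admit a coherent frame or Riesz sequence generated by smooth vectors. The strict density inequality of the Balian--Low theorem must hold with an explicit gap, the quotient of a symplectic invariant of the representation by an arithmetic invariant of the lattice, and this condition is also sufficient. The answer was previously known for non-rational cocycles and for Gabor systems. The proof reduces the problem to vector bundles over finitely many tori and solves it there, below the range where general position applies.
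\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a connected, simply connected, nonabelian nilpotent Lie group. Fix an irreducible unitary representation $(\rho,\Hi)$ of $N$ that is square-integrable modulo the center $Z(N)$, with formal degree $d_\rho$ and space of smooth vectors $\Hi^\infty$. Composing $\rho$ with a cross-section gives a projective representation $\pi$ of $G:=N/Z(N)$, whose cocycle we call $\sigma$. A lattice $\Gamma\leq G$ and a tuple $\eta=(\eta_1,\dots,\eta_k)\in\Hi^k$, $k\geq1$, generate the \emph{coherent system}
\[
\pi(\Gamma)\eta=\big(\pi(\gamma)\eta_j\big)_{\gamma\in\Gamma,\;1\leq j\leq k}.
\]
Put $v(\Gamma):=d_\rho\covol(\Gamma)$. Some single vector generates a frame if and only if $v(\Gamma)\leq1$, and some single vector generates a Riesz sequence if and only if $v(\Gamma)\geq1$; see \cite{Bekka,Enstad} and \cite[Theorems 1.1 and 1.2]{BEV}. These results give no regularity of the vector. For smooth vectors, Enstad and van Velthoven recently proved a Balian--Low theorem, extending the case of homogeneous groups \cite{GRRV}. For lattices it reads as follows.

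\begin{theorem}[\cite{EvV}]\label{thm:BL}
Let $\Gamma\leq G$ be a lattice and let $\eta\in\Hi^\infty$.
\begin{enumerate}[(i)]
\item If $\pi(\Gamma)\eta$ is a frame for $\Hi$, then $v(\Gamma)<1$.
\item If $\pi(\Gamma)\eta$ is a Riesz sequence in $\Hi$, then $v(\Gamma)>1$.
\end{enumerate}
\end{theorem}

The problem that remains is the converse: over which lattices do smooth frames and Riesz sequences exist? B\'edos, Enstad and van Velthoven \cite{BEV} showed that the inequalities of Theorem~\ref{thm:BL} are sufficient under Kleppner's condition, and asked whether that condition can be dropped. Enstad and Vilalta \cite{EV} weakened it to non-rationality of $\sigma|_\Gamma$; both papers extend a theorem of Jakobsen and Luef \cite{JL} on Gabor frames. Rational lattices have been understood only for Gabor systems, that is, for $G=\R^{2d}$. There, Enstad, Thiel and Vilalta \cite{ETV} found a sufficient condition, and de Dios Pont, Liehr and Taylor \cite{DLT} used Chern classes to show that the converse can fail. The classification was completed by Caragea and Pfander \cite{CP}; see also \cite{CKP}.

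This paper solves the problem for all $G$, $\rho$ and $\Gamma$. The answer involves two invariants. The first is symplectic. Let $\ell$ be a functional in the coadjoint orbit of $\rho$. Then $\omega(X,Y)=\ell([X,Y])$ defines a symplectic form on the Lie algebra $\fg$ of $G$, and we set
\[
\fa:=\{X\in\fg:\omega(X,[\fg,\fg])=0\},\qquad r:=\tfrac12\rank(\omega|_{\fa}).
\]
The integer $r$ depends only on $\rho$. The second invariant is arithmetic:
\[
\nu(\Gamma):=\text{the least dimension of a $\sigma$-projective unitary representation of $\Gamma$}.
\]
If there is no finite-dimensional one, then $\nu(\Gamma)=\infty$ and $r/\nu(\Gamma)=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma\leq G$ be a lattice and let $k\in\N$.
\begin{enumerate}[(i)]
\item There exists $\eta\in(\Hi^\infty)^k$ such that $\pi(\Gamma)\eta$ is a frame for $\Hi$ if and only if
\[
v(\Gamma)<k\qquad\text{and}\qquad v(\Gamma)\leq k-\frac{r}{\nu(\Gamma)}.
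\]
\item There exists $\eta\in(\Hi^\infty)^k$ such that $\pi(\Gamma)\eta$ is a Riesz sequence in $\Hi$ if and only if
\[
v(\Gamma)>k\qquad\text{and}\qquad v(\Gamma)\geq k+\frac{r}{\nu(\Gamma)}.
\]
\end{enumerate}
\end{theorem}

Non-rational cocycles have $\nu(\Gamma)=\infty$, so Theorem~\ref{thm:main} contains the existence theorems of \cite{BEV,EV}. For $G=\R^{2d}$ we have $r=d$ and $\nu(\Gamma)=[\Gamma:\Gamma\cap\Gamma^\circ]^{1/2}$, where $\Gamma^\circ$ is the adjoint lattice, and (i) is the criterion of \cite{CP}. For nonabelian $G$ the dimension is no longer the relevant quantity: $r$ is always smaller than $\frac12\dim G$, and it can be small on groups of any size. We will see that $\nu(\Gamma)v(\Gamma)$ is an integer whenever it is finite, which gives the next statement.

\begin{corollary}\label{cor:small}
If $r\leq1$, then the converse of Theorem~\ref{thm:BL} holds for every lattice in $G$. This applies whenever $\fg$ is generated by at most three elements.
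\end{corollary}

We also determine when frames and Riesz sequences are generic. Let $\|f\|_\Gamma^2$ denote the optimal Bessel bound of $\pi(\Gamma)f$. Both properties are open in the norm $\|\cdot\|_\Gamma$. Put $b:=\dim\fg/[\fg,\fg]=\dim\fa$.

\begin{theorem}\label{thm:generic}
Let $\Gamma\leq G$ be a lattice and let $k\in\N$. The tuples that generate a frame are $\|\cdot\|_\Gamma$-dense in $(\Hi^\infty)^k$ if and only if $v(\Gamma)<k$ and $v(\Gamma)\leq k-\lfloor b/2\rfloor/\nu(\Gamma)$. Those that generate a Riesz sequence are dense if and only if $v(\Gamma)>k$ and $v(\Gamma)\geq k+\lfloor b/2\rfloor/\nu(\Gamma)$.
\end{theorem}

For Gabor systems the two thresholds coincide. In general they differ, so smooth frames can exist without being dense; see Example~\ref{ex:two}.

We work with the Hilbert module over $C^*(\Gamma,\sigma)$ constructed in \cite{BEV}, which goes back to Rieffel \cite{Rieffel} and Luef \cite{Luef} in the Gabor case. The earlier existence proofs use either that $C^*(\Gamma,\sigma)$ is $\JS$-stable \cite{BEV,EV}, or that it is a bundle of matrix algebras over a torus \cite{ETV}. For a rational cocycle on a nonabelian lattice, neither is true: the algebra has finite-dimensional irreducible representations together with infinite-dimensional ones. Our first ingredient, Theorem~\ref{thm:comparison}, says that only irreducible representations below an explicit dimension can obstruct a frame. These form finitely many tori of dimension $b$, and over each of them a Zak transform turns the problem into that of embedding one projectively flat vector bundle into another.

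The second ingredient, Theorem~\ref{thm:torus}, solves this embedding problem. As in \cite{DLT}, a Chern class forces the ranks to differ by at least $r$. As in \cite{ETV}, general position gives an embedding when they differ by at least $\lfloor b/2\rfloor$. To close the gap between these numbers, we deform the classifying maps into a complex projective variety of dimension at most $r$. The bad choices then lie in the zero set of a polynomial, which we avoid along a whole torus by letting one monomial dominate.

Section~\ref{sec:module} describes the module and computes its traces, and Section~\ref{sec:zak} constructs the Zak transforms. The embedding theorem and the comparison theorem occupy Sections~\ref{sec:torus} and \ref{sec:comparison}. The results stated above are deduced in Section~\ref{sec:coherent}. Two auxiliary facts on $C^*$-algebras are proved in the appendices.

\section{Lattice orbits and Hilbert modules}\label{sec:module}

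We keep the notation of the introduction, fix a lattice $\Gamma\leq G$, and write $v=v(\Gamma)$. Background on nilpotent Lie groups can be found in \cite{CG}.

\subsection{Square-integrable representations}
Let $\fn$ be the Lie algebra of $N$ and $\fz$ its center, so that $\fg=\fn/\fz$. We normalize the Kirillov correspondence so that $\rho(\exp X)=e^{2\pi i\ell(X)}I$ for $X\in\fz$. By \cite{MW}, the coadjoint orbit of $\ell$ is $\ell+\fz^\perp$, and for every $\ell'$ in it the form $\ell'([\cdot,\cdot])$ has radical $\fz$. We write $\dim G=2d$. The lattice $\Gamma$ is cocompact, finitely generated and nilpotent, of Hirsch length $2d$.

We take $\pi=\rho\circ s$ for a Malcev cross-section $s\colon G\to N$ as in \cite[Section 2.1]{EvV}. The map $(f_1,f_2)\mapsto\langle f_1,\pi(\cdot)f_2\rangle$ is continuous from $\Hi^\infty\times\Hi^\infty$ into the Schwartz space $\mathcal S(G)$, see \cite[Theorem 2.3]{EvV} and the references there. By restriction, it is continuous into $\ell^1(\Gamma)$.

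\subsection{Left invertible elements}
Let $p,q$ be projections in a $C^*$-algebra $D$. We call $x\in qDp$ \emph{left invertible} if $x^*x$ is invertible in $pDp$. This is an open condition. It holds if and only if $\kappa(x)$ is bounded below on the range of $\kappa(p)$ for every irreducible representation $\kappa$ of $D$. Representations and traces of an algebra are extended to matrices entrywise and by summing the diagonal, respectively.

\subsection{The module of a lattice}
Let $A:=C^*(\Gamma,\sigma)$ be the universal $C^*$-algebra generated by unitaries $u_\gamma$ with $u_\gamma u_{\gamma'}=\sigma(\gamma,\gamma')u_{\gamma\gamma'}$. Since $\Gamma$ is amenable, its canonical trace $\tau_0$ is faithful. The following is \cite[Theorems 1.4 and 1.5]{BEV}.

\begin{theorem}[\cite{BEV}]\label{thm:module}
The space $\Hi^\infty$ completes to a finitely generated left Hilbert $A$-module $\E$ with
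\[
u_\gamma f=\pi(\gamma)f,\qquad \langle f_1,f_2\rangle_A=\sum_{\gamma\in\Gamma}\langle f_1,\pi(\gamma)f_2\rangle u_\gamma .
\]
For $\eta\in(\Hi^\infty)^k$, the system $\pi(\Gamma)\eta$ is a frame if and only if $\eta_1,\dots,\eta_k$ generate $\E$ algebraically. It is a Riesz sequence if and only if they are $A$-linearly independent with closed $A$-span.
\end{theorem}

We have $\tau_0(\langle f,f\rangle_A)=\|f\|^2$, so $\E$ embeds into $\Hi$. The Gramian of $\pi(\Gamma)f$ is right multiplication by $\langle f,f\rangle_A$ on $\ell^2(\Gamma)$, so the norm of $\E$ extends $\|\cdot\|_\Gamma$.

Being finitely generated, $\E$ is isomorphic to a module of row vectors $A^Jp$ for a projection $p\in M_J(A)$, and we may take $J\geq k$. Its elements $\zeta_1,\dots,\zeta_J$ given by the rows of $p$ satisfy
\begin{equation}\label{eq:parseval}
f=\sum_{j=1}^J\langle f,\zeta_j\rangle_A\,\zeta_j,\qquad f\in\E .
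\end{equation}
Let $1_k\in M_J(A)$ be the projection onto the first $k$ coordinates. We identify a tuple in $\E^k$ with the matrix $x\in1_kM_J(A)p$ that has these rows. Applying Theorem~\ref{thm:module} to the adjointable map $A^k\to\E$, $a\mapsto ax$, we obtain for smooth tuples
\begin{equation}\label{eq:dictionary}
\text{frame}\iff x\text{ is left invertible},\qquad \text{Riesz sequence}\iff x^*\text{ is left invertible}.
\end{equation}

The algebra $A$ may have many traces, but they all agree on $p$. The proof is a trace formula argument in the spirit of \cite{Bekka,Enstad}.

\begin{proposition}\label{prop:trace}
Every tracial state $\tau$ of $A$ satisfies $\tau(p)=v$.
\end{proposition}

\begin{proof}
Fix a unit vector $\phi\in\Hi^\infty$, put $\phi_y=\pi(y)\phi$, and let $\Omega$ be a relatively compact Borel set such that the sets $\gamma\Omega$ partition $G$. The map $y\mapsto\phi_y$ is continuous into $\Hi^\infty$, and hence into $\E$. By the orthogonality relations,
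\[
f=d_\rho\int_\Omega\langle f,\phi_y\rangle_A\,\phi_y\,dy
\]
for $f\in\Hi^\infty$, and by continuity for $f\in\E$. Apply this to $f=\zeta_j$, and use the trace property and \eqref{eq:parseval}, to get
\[
\tau(p)=\sum_j\tau(\langle\zeta_j,\zeta_j\rangle_A)=d_\rho\int_\Omega\tau(\langle\phi_y,\phi_y\rangle_A)\,dy=d_\rho\sum_{\gamma\in\Gamma}\int_\Omega\varphi_\gamma(y)\,dy,
\]
where $\varphi_\gamma(y):=\tau(u_\gamma)\langle\phi_y,\pi(\gamma)\phi_y\rangle$. The last expression converges absolutely, and the term $\gamma=e$ equals $v$.

Let $\gamma\neq e$, with centralizers $\Gamma_\gamma$ in $\Gamma$ and $G_\gamma$ in $G$. Since $\tau$ is a trace, $\varphi_\gamma(\delta y)=\varphi_{\delta^{-1}\gamma\delta}(y)$ for $\delta\in\Gamma$. The conjugacy class of $\gamma$ therefore contributes $d_\rho\int_{\Gamma_\gamma\backslash G}\varphi_\gamma$. There is a character $\psi$ of $G_\gamma$ with $\pi(z)^*\pi(\gamma)\pi(z)=\psi(z)\pi(\gamma)$, and then $\varphi_\gamma(zy)=\overline{\psi(z)}\varphi_\gamma(y)$ for $z\in G_\gamma$. Unless $\varphi_\gamma=0$, the character $\psi$ is trivial on $\Gamma_\gamma$. All groups involved are unimodular, so we may integrate first over $\Gamma_\gamma\backslash G_\gamma$. The contribution thus vanishes provided that $\psi\neq1$.

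To check this, write $s(\gamma)=\exp X$ with $X\notin\fz$. Suppose that $\ell$ vanishes on $[X,\fn]\cap\fz$. Then some $\ell'\in\ell+\fz^\perp$ vanishes on $[X,\fn]$, so $X$ lies in the radical of $\ell'$, a contradiction. Hence there is $Y\in\fn$ with $[X,Y]\in\fz$ and $\ell([X,Y])\neq0$. The image of $\exp(\R Y)$ lies in $G_\gamma$, and $\psi$ is nontrivial on it.
\end{proof}

\section{Zak transforms}\label{sec:zak}

In this section we describe $\E$ over the finite-dimensional representations of $A$. Let $V:=(\fg/[\fg,\fg])^*$, a space of dimension $b$. We regard $\xi\in V$ both as a functional on $\fn$ and as a homomorphism $G\to\R$. By Malcev's theorem, every homomorphism from a lattice of $G$ to $\R$ extends to a unique element of $V$. The group $V$ acts on $A$ by $\alpha_\xi(u_\gamma)=e^{2\pi i\xi(\gamma)}u_\gamma$.

\subsection{Twisting by characters}
For $\xi\in V$, choose $X_\xi\in\fn$ with $\ell([X_\xi,Y])=\xi(Y)$ for all $Y\in\fn$, and put
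\[
\theta(\xi,\xi'):=\ell([X_\xi,X_{\xi'}])=-\xi'(X_\xi).
\]
Since $\xi\mapsto X_\xi+\fz$ is an isomorphism of $V$ onto $\fa$, the alternating form $\theta$ has rank $2r$.

\begin{lemma}\label{lem:twist}
There are linear isometries $T_\xi$ of $\E$, depending strongly continuously on $\xi\in V$, such that
\[
T_\xi T_{\xi'}=e^{\pi i\theta(\xi,\xi')}T_{\xi+\xi'},\qquad T_\xi(af)=\alpha_\xi(a)T_\xi f,\qquad \langle T_\xi f_1,T_\xi f_2\rangle_A=\alpha_\xi(\langle f_1,f_2\rangle_A),
\]
and $T_0=I$.
\end{lemma}

\begin{proof}
Since $\fn$ is nonabelian and $\ell$ has radical $\fz$, there is $X_0\in\fz$ with $\ell(X_0)=1$. Extend the bracket of $\fn$ to $\widehat\fn:=\fn\oplus V$ by
\[
[\xi,Y]=\xi(Y)X_0,\qquad[\xi,\xi']=\theta(\xi,\xi')X_0 .
\]
As the elements of $V$ vanish on $\fz+[\fn,\fn]$, this is a nilpotent Lie algebra containing $\fn$ as an ideal. Extend $\ell$ by zero on $V$. By the definition of $\theta$, each $\xi-X_\xi$ lies in the radical of the extension. A polarization $\widehat\fm$ therefore has codimension $d$ and satisfies $\widehat\fm+\fn=\widehat\fn$, and $\widehat\fm\cap\fn$ is a polarization for $\ell$ on $\fn$. It follows that the representation $\widehat\rho$ induced from $\widehat\fm$ restricts on $N$ to a representation equivalent to $\rho$, which we identify with $\rho$.

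The unitaries $T_\xi:=\widehat\rho(\exp\xi)$ satisfy the first identity, as well as $T_\xi\pi(y)T_\xi^*=e^{2\pi i\xi(y)}\pi(y)$. Hence they preserve $\Hi^\infty$, with $d\rho(Y)T_\xi=T_\xi(d\rho(Y)-2\pi i\xi(Y))$, and $\xi\mapsto T_\xi f$ is continuous into $\Hi^\infty$ for $f\in\Hi^\infty$. The other two identities follow for smooth vectors and $a=u_\gamma$, and everything extends by continuity.
\end{proof}

\subsection{Finite-dimensional representations}
For a representation $\kappa$ of $A$, put $\kappa_\xi:=\kappa\circ\alpha_\xi$. We call the set of equivalence classes of the $\kappa_\xi$ the \emph{orbit} of $\kappa$. The next lemma is a projective version of a result in \cite{LM}.

\begin{lemma}\label{lem:finite}
For each $n\in\N$, the $n$-dimensional irreducible representations of $A$ form finitely many orbits.
\end{lemma}

\begin{proof}
Let $\kappa$ be such a representation, and let $H$ be the group generated by $\T$ and the $\kappa(u_\gamma)$. Its center is $\T$. A scalar commutator in $H$ has determinant one, so it is an $n$-th root of unity. Thus the center of $H/\T$ has exponent dividing $n$. By \cite[5.2.22]{Robinson}, $H/\T$ has exponent dividing $n^c$, where $c$ is the nilpotency class of $\Gamma$.

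Let $\Gamma'$ be the subgroup generated by the $n^c$-th powers in $\Gamma$. It has finite index, it does not depend on $\kappa$, and $\kappa(u_\gamma)=\chi(\gamma)I$ for $\gamma\in\Gamma'$. The functions $\chi$ belonging to two representations differ by a character of $\Gamma'$, and the characters $e^{2\pi i\xi}$, $\xi\in V$, have finite index among all characters of $\Gamma'$. After twisting, there are therefore finitely many possibilities for $\chi$. Each of them determines a quotient of $A$ of dimension at most $[\Gamma:\Gamma']$.
\end{proof}

\subsection{The Zak transform of an orbit}
Let $\kappa$ be an irreducible representation of $A$ on $\C^n$. By Proposition~\ref{prop:trace},
\begin{equation}\label{eq:rank}
m:=\rank\kappa(p)=nv .
\end{equation}
Let $L:=\{\lambda\in V:\kappa_\lambda\simeq\kappa\}$. This subgroup contains the lattice $\Hom(\Gamma,\Z)$ of $V$, and taking determinants gives $nL\subseteq\Hom(\Gamma,\Z)$. So $L$ is a lattice. Choose unitaries $U_\lambda$ with $\kappa_\lambda=U_\lambda\kappa(\cdot)U_\lambda^*$. By Schur's lemma they form a projective representation of $L$. The cocycle of a projective representation $U$ will be denoted by $c_U$.

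\begin{proposition}\label{prop:zak}
There are a projective unitary representation $W$ of $L$ on $\C^m$ with $c_U=c_We^{\pi i\theta}$ and a bounded linear map $\Zak$ from $\E$ into the space of continuous functions $F\colon V\to M_{n,m}(\C)$ with
\begin{equation}\label{eq:qp}
F(\xi+\lambda)=e^{-\pi i\theta(\lambda,\xi)}U_\lambda F(\xi)W_\lambda^*,\qquad\xi\in V,\ \lambda\in L,
\end{equation}
such that the following hold:
\begin{enumerate}[(i)]
\item For $x\in\E^k$, let $\Zak x(\xi)\in M_{kn,m}(\C)$ be obtained by stacking the transforms of its entries. Then $\Zak x(\xi)$ is injective (resp.\ surjective) if and only if $\kappa_\xi(x)$ (resp.\ $\kappa_\xi(x^*)$) is left invertible.
\item If $\Zak^1,\dots,\Zak^t$ belong to representations in distinct orbits, then $f\mapsto(\Zak^1f,\dots,\Zak^tf)$ maps $\E$ onto the product of the corresponding function spaces.
\end{enumerate}
\end{proposition}

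\begin{proof}
Let $R$ be an isometry from $\C^m$ onto the range of $\kappa(p)$, and put $\Phi(f):=\kappa(f)R$ for $f\in A^Jp$. Then $\Phi\colon\E\to M_{n,m}(\C)$ is onto, $\Phi(af)=\kappa(a)\Phi(f)$, and
\begin{equation}\label{eq:Phi}
\Phi(f_1)\Phi(f_2)^*=\kappa(\langle f_1,f_2\rangle_A).
\end{equation}
Any other surjection $\Phi'$ satisfying \eqref{eq:Phi} equals $\Phi(\cdot)W^*$ for a unique unitary $W$, because $\Phi(f)^*w\mapsto\Phi'(f)^*w$ preserves inner products. Applying this to $\Phi'=U_\lambda^*\Phi(T_\lambda\,\cdot)$ gives $\Phi(T_\lambda f)=U_\lambda\Phi(f)W_\lambda^*$. Define
\[
\Zak f(\xi):=\Phi(T_\xi f).
\]
The first identity of Lemma~\ref{lem:twist} yields the relation between the cocycles and \eqref{eq:qp}. The other two yield $\Zak(af)(\xi)=\kappa_\xi(a)\Zak f(\xi)$, and show that the surjection $f\mapsto\Zak f(\xi)$ satisfies \eqref{eq:Phi} for $\kappa_\xi$. The uniqueness statement, applied to $\kappa_\xi$, now gives (i).

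For (ii), let $A_i$ be the algebra of continuous functions $a\colon V\to M_{n_i}(\C)$ with $a(\xi+\lambda)=U^i_\lambda a(\xi)(U^i_\lambda)^*$ for $\lambda\in L_i$, where the index $i$ refers to the $i$-th orbit. Its irreducible representations are the point evaluations, parametrized by $V/L_i$. On the image of $A$ in $\bigoplus_iA_i$ they remain irreducible and pairwise inequivalent. By the Stone--Weierstrass theorem for type I algebras \cite[11.1.6]{Dixmier}, this image is all of $\bigoplus_iA_i$. Moreover, \eqref{eq:parseval} implies that $\sum_j(\Zak^i\zeta_j)^*\Zak^i\zeta_j=I$. Given functions $F^i$, choose $a_j\in A$ whose image in $A_i$ is $F^i(\Zak^i\zeta_j)^*$ for each $i$. Then $f=\sum_ja_j\zeta_j$ satisfies $\Zak^if=F^i$.
\end{proof}

\section{Quasiperiodic matrix functions}\label{sec:torus}

In this section, $V$ is any real vector space of finite dimension $b$, $L\subseteq V$ is a lattice, and $\theta$ is an alternating form on $V$ of rank $2r$. Let $U$ and $W$ be finite-dimensional projective unitary representations of $L$ with $c_U=c_We^{\pi i\theta}$. A continuous function $F$ on $V$ with values in the linear maps from the space of $W$ to that of $U$ is called \emph{$\theta$-quasiperiodic} if it satisfies \eqref{eq:qp}. The relation between the cocycles says that these functions are the sections of a smooth vector bundle over $V/L$. Under products the forms add, and under adjoints the form changes sign. We call $F$ \emph{injective} if every $F(\xi)$ is injective.

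\begin{theorem}\label{thm:torus}
Let $\dim W=m\geq1$ and $\dim U=m+g$ with $g\geq0$.
\begin{enumerate}[(i)]
\item An injective $\theta$-quasiperiodic function exists if and only if $g\geq r$.
\item The injective functions are uniformly dense among all $\theta$-quasiperiodic functions if and only if $g\geq\lfloor b/2\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) The non-injective matrices form a finite union of submanifolds of real codimension at least $2g+2$, invariant under multiplication by unitaries on both sides. If $b<2g+2$, a generic smooth section avoids them. If $b\geq2g+2$, identify a small ball of dimension $2g+2$ in $V$ with the closed unit ball of $\C^{g+1}$. Choose a section that equals $\left(\begin{smallmatrix}I_{m-1}&0\\0&w\end{smallmatrix}\right)$ at each point $w$ of this ball. For any nearby section, the Schur complement of the upper left block is uniformly close to $w$. It has a zero by Brouwer's theorem, and there the section is not injective.

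\medskip
(i) Define the alternating bicharacter $\beta$ by $U_\lambda U_{\lambda'}=\beta(\lambda,\lambda')U_{\lambda'}U_\lambda$. The corresponding bicharacter of $W$ is $\beta e^{-2\pi i\theta}$. Put $m_0:=m(m+g)$. Taking determinants shows that $\beta^{m_0}=1$ and that $m_0\theta$ is integer-valued on $L$.

Suppose first that $F$ is injective. On $L':=2m_0L$, the cocycles of $U$ and $W$ agree, and both representations are commutative. Diagonalize them. The quotient of any two of the diagonal entries is a character of $L'$, so it has the form $e^{2\pi i\mu}$ with $\mu\in V^*$. After multiplying $F$ on both sides by diagonal matrices of such exponentials, we may assume that $F(\xi+\lambda)=e^{-\pi i\theta(\lambda,\xi)}F(\xi)$ for $\lambda\in L'$. Then $F$ embeds $\mathcal L^{\oplus m}$ into the trivial bundle of rank $m+g$ over $V/L'$, where $\mathcal L$ is a line bundle with first Chern class $\pm\theta\in\bigwedge^2V^*=H^2(V/L';\R)$. The quotient bundle has rank $g$ and total Chern class $(1\pm\theta)^{-m}$. Its $r$-th Chern class is $\pm\binom{m+r-1}{r}\theta^r\neq0$, so $g\geq r$.

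Now suppose that $g\geq r$. We construct $F$ in three steps.

\medskip\noindent
\textbf{Step 1.} We construct an auxiliary representation $K$ that contains $U$ and $W$ along the radical $V_0$ of $\theta$.

Since $\theta$ is rational, $L_0:=L\cap V_0$ is a lattice in $V_0$. Let $\Lambda\subseteq L_0$ be a maximal subgroup with $\beta(\Lambda,\Lambda)=1$, and put $L_1:=\{\lambda\in L:\beta(\Lambda,\lambda)=1\}$. Then $L_1$ has finite index in $L$, and $L_1\cap L_0=\Lambda$ by maximality. The restriction of $\beta$ to $L_1$ descends to $L_1/\Lambda$, which is a lattice in $V/V_0$. Hence there is an alternating form $\mu$ on $V$, with $V_0$ in its radical, such that $\beta e^{2\pi i\mu}=1$ on $L_1\times L_1$. The cocycle $c:=c_Ue^{\pi i\mu}$ is symmetric on $L_1$. It agrees with both $c_U$ and $c_W$ whenever one argument lies in $L_0$.

The operators $U_\lambda$, $\lambda\in\Lambda$, commute, and so do the $W_\lambda$. Let $\mathcal X$ be the finite set of functions $\chi\colon\Lambda\to\T$ that occur as joint eigenvalues of one of these two families. Each $\lambda\in L$ maps the $\chi$-eigenspace onto the $\beta(\cdot,\lambda)\chi$-eigenspace. So $L$ acts on $\mathcal X$, and every stabilizer is $L_1$. Pick one $\chi$ in each $L$-orbit. Extend it to a one-dimensional $c$-representation of $L_1$, which is possible because $c$ is symmetric there, and induce this to $L$. Let $K^0$ be the direct sum of the resulting $c$-representations. Every $\chi\in\mathcal X$ occurs in $K^0|_\Lambda$ exactly once.

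For an $L_0$-orbit $j\in\mathcal X/L_0$, let $K_j$ be the sum of the eigenlines of $K^0$ that belong to $j$. The stabilizer in $L_0$ of each $\chi$ is $\Lambda$, so any $\chi$-eigenvector with $\chi\in j$ generates a copy of $K_j$ under $L_0$. Thus the $K_j$ are irreducible and pairwise inequivalent under $L_0$, and
\[
W|_{L_0}\simeq\bigoplus_jK_j\otimes\C^{m_j},\qquad U|_{L_0}\simeq\bigoplus_jK_j\otimes\C^{n_j}.
\]
The group $L$ permutes the spaces $K_j$ and preserves the multiplicities $m_j$ and $n_j$. Fix an integer $R\geq m+g+r$ and put $K:=K^0\otimes I_R$.

\medskip\noindent
\textbf{Step 2.} We embed $U$ and $W$ into $K$ quasiperiodically, in such a way that the ranges vary in an algebraic set of dimension at most $r$.

Let $\mathcal P$ be the space of pairs $(I_W,I_U)$ of $L_0$-equivariant isometries of $W$ and $U$ into $K$. By Step 1 and Schur's lemma, $\mathcal P$ is a product of Stiefel manifolds of isometries $\C^{m_j}\to\C^R$ and $\C^{n_j}\to\C^R$. By the choice of $R$, it is $2r$-connected. The range of $I_W$ and the orthogonal complement of the range of $I_U$ have the form
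\[
S=\bigoplus_jK_j\otimes S_j,\qquad S'=\bigoplus_jK_j\otimes S_j'.
\]
This defines a fiber bundle
\[
\mathcal P\to B:=\prod_j\Gr(m_j,\C^R)\times\Gr(R-n_j,\C^R).
\]
Decompose $B$ into products of Schubert cells for the standard flag of $\C^R$, and let $Y$ be the union of the cells of complex dimension at most $r$. Then $Y$ is a projective algebraic set of dimension at most $r$, and the pair $(B,Y)$ is $(2r+1)$-connected. Let $\mathcal P_Y$ be the preimage of $Y$. Since $\pi_i(\mathcal P,\mathcal P_Y)\cong\pi_i(B,Y)$, the space $\mathcal P_Y$ is $2r$-connected.

The group $L$ acts on $V/V_0\times\mathcal P$ by
\[
\lambda\cdot(\xi,I_W,I_U)=\big(\xi+\lambda,\;e^{-\pi i(\mu+\theta)(\lambda,\xi)}K_\lambda I_WW_\lambda^*,\;e^{-\pi i\mu(\lambda,\xi)}K_\lambda I_UU_\lambda^*\big).
\]
Here the new isometries are again $L_0$-equivariant, because the three cocycles agree when one argument is in $L_0$. The formula defines an action because $c=c_We^{\pi i(\mu+\theta)}=c_Ue^{\pi i\mu}$. The induced action on $B$ only permutes the factors, so $\mathcal P_Y$ is preserved. The subgroup $L_0$ acts trivially, and $L/L_0$ acts freely on $V/V_0$. The quotient of $V/V_0\times\mathcal P_Y$ is therefore a fiber bundle over a torus of dimension $2r$ with $2r$-connected fiber, and it has a section.

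We obtain a $(\mu+\theta)$-quasiperiodic function $I_W$ and a $\mu$-quasiperiodic function $I_U$ on $V$, with $(I_W(\xi),I_U(\xi))\in\mathcal P_Y$ for all $\xi$.

\medskip\noindent
\textbf{Step 3.} We find a $0$-quasiperiodic function $Q\colon V\to\End(K)$ for which $F:=I_U^*QI_W$ is injective. Since $F$ is $\theta$-quasiperiodic, this will finish the proof.

Call $Q\in\End(K)$ \emph{bad} if there are $(S,S')\in Y$ and a line $\C w\subseteq S$ with $Qw\in S'$. We need all values $Q(\xi)$ not to be bad. The pairs consisting of $(S,S')$ and $\C w$ form an algebraic set of dimension at most $r+m-1$. For each of them, $Qw\in S'$ imposes $m+g$ independent linear conditions on $Q$. The bad operators thus form the image of an algebraic set of dimension at most
\[
\dim\End(K)+r-1-g<\dim\End(K).
\]
Hence they lie in the zero set of a nonzero polynomial $P$ on $\End(K)$.

Conjugation by the $K_\lambda$ is an ordinary unitary representation of the abelian group $L$. Choose a basis $E_1,\dots,E_a$ of $\End(K)$ and functionals $\mu_1,\dots,\mu_a\in V^*$ with $K_\lambda E_jK_\lambda^*=e^{2\pi i\mu_j(\lambda)}E_j$. Put $t_j:=t^{D^j}$ for an integer $D>\max\{1,\deg P\}$ and a real $t>1$. On the torus $|z_j|=t_j$, the moduli of the distinct monomials occurring in $P(\sum_jz_jE_j)$ are distinct powers of $t$. For large $t$, one term therefore exceeds the sum of the moduli of the others, and the polynomial has no zero on this torus. (This is the standard description of the complement of an amoeba near a vertex of the Newton polytope, see \cite[Chapter 6]{GKZ}.) The function
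\[
Q(\xi):=\sum_{j=1}^at_je^{2\pi i\mu_j(\xi)}E_j
\]
satisfies $Q(\xi+\lambda)=K_\lambda Q(\xi)K_\lambda^*$ and $P(Q(\xi))\neq0$ for all $\xi$, as required.
\end{proof}

\section{Comparison in $C^*$-algebras of nilpotent groups}\label{sec:comparison}

In this section, $A$ denotes any unital $C^*$-algebra that is generated by a finitely generated nilpotent group $H$ of unitaries, and $h$ is the Hirsch length of $H/(H\cap\T1)$. For $C^*(\Gamma,\sigma)$ one can take $h=2d$.

We only need the case $l=0$ of the following theorem, but the parameters are essential for its proof. Induction through central elements was also used in \cite{EM,EV}, to prove finite nuclear dimension and $\JS$-stability.

\begin{theorem}\label{thm:comparison}
Let $p,q\in M_J(A)$ be projections and let $\varepsilon>0$ be such that $\tau(q)-\tau(p)\geq\varepsilon$ for all tracial states $\tau$ of $A$. Let $l\in\N_0$, put $D:=C([0,1]^l,M_J(A))$, and let $x\in qDp$. Suppose that $\kappa(x(w))$ is left invertible for every $w\in[0,1]^l$ and every irreducible representation $\kappa$ of $A$ with
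\begin{equation}\label{eq:small}
2\varepsilon\dim\kappa<l+h .
\end{equation}
Then $x$ is a limit of left invertible elements of $qDp$.
\end{theorem}

\begin{proof}
We use induction on $h$, for all $l$ simultaneously.

Suppose first that every element of the center $Z(H)$ has a positive power that is a scalar. This includes the case $h=0$. By Lemma~\ref{lem:simple}, we may assume that $A$ is simple, and either $\JS$-stable or equal to $M_n(\C)$. In the first case Lemma~\ref{lem:Z} applies. In the second case, either $2\varepsilon n<l+h$, and $x$ itself is left invertible, or
\[
\rank q-\rank p\geq n\varepsilon\geq l/2 .
\]
Then the non-injective maps between the ranges of $p$ and $q$ have real codimension greater than $l$, and general position gives the result.

We may therefore assume that some $z\in Z(H)$ has no positive power that is a scalar. For $t\in\T$, let $A_t$ and $D_t$ be the quotients of $A$ and $D$ by the relation $z=t$, and write $y_t$ for the image of $y\in D$. Every irreducible representation of $D$ factors through some $D_t$, so $y\in qDp$ is left invertible if and only if all $y_t$ are. The function $t\mapsto\|y_t\|$ is upper semicontinuous for every $y\in D$. Applying this to $y'y-p$, where $y'$ lifts a left inverse of $y_t$, shows that the set of $t$ for which $y_t$ is left invertible is open. We regard the condition as fulfilled when $A_t=0$. Each nonzero $A_t$ satisfies the assumptions of this section with Hirsch length at most $h-1$, and it inherits the inequality for traces.

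\medskip\noindent
\textbf{Step 1.} We solve the problem locally in $t$.

Let $I$ be the intersection of the kernels of the irreducible representations satisfying \eqref{eq:small}. Every irreducible representation of $A/I$ satisfies \eqref{eq:small} as well \cite[3.6.3]{Dixmier}. The hypothesis on $x$ thus says that $x$ is left invertible modulo $I$. So it holds for all elements of any sufficiently small open ball $\mathcal B\subseteq qDp$ around $x$. We must find a left invertible element of $\mathcal B$.

By the induction hypothesis, for each $t$ there is $y\in\mathcal B$ with $y_t$ left invertible. By openness and compactness, we can divide $\T$ into consecutive closed arcs $I_1,\dots,I_R$, $R\geq3$, and find $y^i\in\mathcal B$ such that $y^i_t$ is left invertible for all $t\in I_i$. Indices are read modulo $R$.

\medskip\noindent
\textbf{Step 2.} We connect the local solutions over the common endpoint $t_i$ of $I_i$ and $I_{i+1}$.

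The segment from $y^i$ to $y^{i+1}$ lies in $\mathcal B$. Its image in $C([0,1]^{l+1},M_J(A_{t_i}))$ satisfies the hypothesis of the theorem with $l+1$ parameters, because $(l+1)+(h-1)=l+h$. By induction, this image can be approximated by left invertible elements. Lifting a close approximation gives a path in $\mathcal B$, close to the segment, that is left invertible over $t_i$. Join its endpoints to $y^i$ and $y^{i+1}$ by short segments, which are also left invertible over $t_i$. We obtain a path $\gamma^i$ in $\mathcal B$ from $y^i$ to $y^{i+1}$ that is left invertible over $t_i$. By compactness, the whole path is left invertible over a small closed arc $I_i'$ centered at $t_i$. We take these arcs pairwise disjoint.

\medskip\noindent
\textbf{Step 3.} We glue.

Let $Y\colon\T\to\mathcal B$ be the continuous map that runs through $\gamma^i$ on $I_i'$ and equals $y^i$ on the part of $I_i$ outside the small arcs. Then $Y(t)_t$ is left invertible for every $t$. Since $z$ is central, there is a $*$-homomorphism $C(\T)\otimes D\to D$ with $f\otimes a\mapsto f(z)a$. The image $y$ of $Y$ lies in $\mathcal B$ and satisfies $y_t=Y(t)_t$ for all $t$. Hence $y$ is left invertible.
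\end{proof}

\section{Coherent systems over lattices}\label{sec:coherent}

We return to the setting of Sections~\ref{sec:module} and \ref{sec:zak}, and write $\nu=\nu(\Gamma)$.

\subsection{The critical density}
For $k=1$ the next lemma is Theorem~\ref{thm:BL}. The general case follows from the deformation of $\rho$ introduced in \cite{EvV}.

\begin{lemma}\label{lem:strict}
Let $\eta\in(\Hi^\infty)^k$. If $\pi(\Gamma)\eta$ is a frame, then $v<k$. If it is a Riesz sequence, then $v>k$.
\end{lemma}

\begin{proof}
Let $x$ be the matrix of $\eta$. For a Riesz sequence, $x^*(xx^*)^{-1}x\leq p$ is a projection equivalent to $1_k$, so $k\leq v$. For a frame, $x(x^*x)^{-1}x^*\leq1_k$ is a projection equivalent to $p$, so $v\leq k$. If $v=k$, this projection equals $1_k$ because $\tau_0$ is faithful, and the frame is a Riesz sequence. It thus suffices to exclude Riesz sequences with $v=k$.

Let $\rho_t$, $t>0$, be the representation attached to $t\ell$. By \cite[Lemma 3.1 and Theorem 3.2]{EvV}, it has formal degree $t^dd_\rho$, and all $\rho_t$ can be realized on one space, with the same smooth vectors, so that the matrix coefficients of two fixed smooth vectors depend continuously on $t$ in $\mathcal S(G)$. The cocycles $\sigma_t$ tend to $\sigma$ pointwise as $t\to1$. Take $t_j\uparrow1$ and put $A_j:=C^*(\Gamma,\sigma_{t_j})$. Sending $u_\gamma$ to the sequence of the corresponding generators defines a unital $*$-homomorphism $A\to\prod_jA_j/\bigoplus_jA_j$.

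Since the coefficients converge in $\ell^1(\Gamma)$, this homomorphism maps $xx^*=(\langle\eta_i,\eta_{i'}\rangle_A)_{i,i'}$ to the class of the analogous matrices in $M_k(A_j)$. If $xx^*$ is invertible, so are these matrices for large $j$. Then $\eta$ generates a Riesz sequence for $\rho_{t_j}$, and the first paragraph gives $k\leq t_j^dv<v$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Suppose that a smooth tuple $x$ generates a frame. Then $v<k$ by Lemma~\ref{lem:strict}. If $\nu<\infty$, choose an irreducible representation of $A$ of dimension $\nu$. By \eqref{eq:dictionary} and Proposition~\ref{prop:zak}, $\Zak x$ is an injective $\theta$-quasiperiodic function for the pair $U^{\oplus k},W$. These have dimensions $k\nu$ and $\nu v$, so Theorem~\ref{thm:torus}(i) gives $\nu(k-v)\geq r$.

Conversely, suppose that $\varepsilon:=k-v$ is positive and at least $r/\nu$. By Lemma~\ref{lem:finite}, the irreducible representations of $A$ of dimension less than $d/\varepsilon$ form finitely many orbits, possibly none. For an orbit of dimension $n$ we have $kn-nv\geq\nu\varepsilon\geq r$, so Theorem~\ref{thm:torus}(i) provides an injective quasiperiodic function. By Proposition~\ref{prop:zak}(ii), all these functions are the Zak transforms of one $x\in\E^k$.

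By Proposition~\ref{prop:trace} and Proposition~\ref{prop:zak}(i), $x$ satisfies the hypotheses of Theorem~\ref{thm:comparison} with $q=1_k$, $l=0$ and $h=2d$. Hence $\E^k$ contains a left invertible element. Such elements form an open set, and $\Hi^\infty$ is dense in $\E$, so one of them is smooth. It generates a frame by \eqref{eq:dictionary}.

\medskip
(ii) Apply the same argument to $x^*\in pM_J(A)1_k$ with $\varepsilon:=v-k$. The function $(\Zak x)^*$ is $(-\theta)$-quasiperiodic for the pair $W,U^{\oplus k}$, and the dimensions now differ by $n(v-k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
If $\nu<\infty$, then $\nu v\in\N$ by \eqref{eq:rank}, so $v\neq1$ implies $\nu|1-v|\geq1\geq r$. If $\fg$ has at most three generators, then $2r\leq b\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
We treat frames; Riesz sequences are handled by taking adjoints as above. Density in $(\Hi^\infty)^k$ is equivalent to density of the left invertible elements in $\E^k$.

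If these are dense, then $v<k$ by Lemma~\ref{lem:strict}. If moreover $\nu<\infty$, the Zak transform of an orbit of dimension $\nu$ is continuous and onto, so the injective quasiperiodic functions are dense. Theorem~\ref{thm:torus}(ii) gives $\nu(k-v)\geq\lfloor b/2\rfloor$.

Conversely, assume the stated inequalities and let $x\in\E^k$. On each of the finitely many orbits of dimension less than $d/(k-v)$, the Zak transform of $x$ can be approximated by injective functions, by Theorem~\ref{thm:torus}(ii). The map in Proposition~\ref{prop:zak}(ii) is open, so $x$ is a limit of tuples whose transforms on these orbits are all injective. By Theorem~\ref{thm:comparison}, each such tuple is a limit of left invertible ones.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} remains true with integrable vectors in place of smooth ones. Indeed, suppose that $\langle f,\pi(\cdot)\phi\rangle\in L^1(G)$ for a unit vector $\phi\in\Hi^\infty$. The function $y\mapsto\|\pi(y)\phi\|_\Gamma$ is continuous and $\Gamma$-invariant, hence bounded. Truncating $f=d_\rho\int_G\langle f,\pi(y)\phi\rangle\pi(y)\phi\,dy$ to compact sets therefore approximates $f$ by smooth vectors in $\|\cdot\|_\Gamma$, and frames and Riesz sequences are stable under such approximation.
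\end{remark}

\subsection{Examples}
The following examples show both that the converse of Theorem~\ref{thm:BL} can fail on nonabelian groups and that the two thresholds can differ.

\begin{example}\label{ex:two}
Let $c=a/n\in(0,1)$ be in lowest terms. Consider the Lie algebras with basis $X_0,\dots,X_6$ and nonzero brackets
\begin{enumerate}[(a)]
\item $[X_1,X_2]=X_3$,\quad $[X_1,X_3]=[X_2,X_4]=X_0$,\quad $[X_5,X_6]=cX_0$;
\item $[X_1,X_2]=X_3$,\quad $[X_4,X_5]=X_6$,\quad $[X_1,X_3]=[X_4,X_6]=X_0$,\quad $[X_2,X_5]=cX_0$.
\end{enumerate}
Take $\ell=X_0^*$, and let $\Gamma$ be generated by the images of the $\exp X_j$ in $G$. For the Haar measure defined by the basis, $\Gamma$ has covolume one, and the Pfaffian formula of \cite{MW} gives $v(\Gamma)=c$.

In both cases $\nu(\Gamma)=n$. Indeed, the two generators whose bracket involves $c$ commute in $\Gamma$, while their images under $\pi$ commute up to a primitive $n$-th root of unity. So $n$ divides the dimension of every $\sigma$-representation. Conversely, modulo $\exp(\Z X_0)$ the commutator of $\exp X_1$ and $\exp X_2$ is central, and so is that of $\exp X_4$ and $\exp X_5$. A representation of dimension $n$ is therefore obtained by sending these commutators to the identity, the two distinguished generators to clock and shift matrices, and the remaining $\exp X_j$ outside the derived group to the identity.

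In (a), $\fa$ is spanned by $X_2,\dots,X_6$, so $r=2$. A smooth vector generating a frame exists if and only if $n-a\geq2$. Thus there is none for $v(\Gamma)=1/2$.

In (b), $\fa$ is spanned by $X_2,X_3,X_5,X_6$, so $r=1$ and $b=4$. Smooth frames exist for every $c$, but they are dense only if $n-a\geq2$.

For comparison, Gabor systems with a phase space of the same dimension require a gap of $3/\nu(\Gamma)$.
\end{example}

\appendix

\section{Simple summands}

We use the notation of Section~\ref{sec:comparison}. The vanishing of traces in the following proof goes back to Howe \cite{Howe}.

\begin{lemma}\label{lem:simple}
Suppose that every element of $Z(H)$ has a positive power that is a scalar. Then $A$ is a finite direct sum of simple, separable, nuclear $C^*$-algebras, each of which has a tracial state and is either a matrix algebra or $\JS$-stable.
\end{lemma}

\begin{proof}
Put $S:=H\cap\T1$, and let $F\leq H$ be the preimage of the torsion subgroup of $H/S$. Then $F/S$ is finite and $H/F$ is torsion-free. The upper central series $(Z_j)$ of $H/F$ therefore has torsion-free factors. Let $\tau$ be a tracial state. We claim that $\tau(g)=0$ for $g\in H\setminus F$, and argue by induction on the least $j$ with $gF\in Z_j$.

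Let $j=1$. The conjugacy class of $gS$ is finite, so the elements that commute with $g$ up to a scalar form a subgroup of finite index. If one of these scalars differs from $1$, then $\tau(g)=0$. Otherwise $g$ commutes with a subgroup of finite index, and we derive a contradiction. Let $T$ be the finite torsion subgroup of $H$. Roots are unique in $H/T$, so $[g,H]\subseteq T$. Some power $g_1$ of $g$ centralizes $T$, and then $[g_1^i,g']=[g_1,g']^i$ for all $g'\in H$. Thus $g_1^{|T|}$ is central, which by assumption forces $g\in F$.

Let $j\geq2$. Choose $g'\in H$ whose commutator with $g$ has image in $Z_{j-1}\setminus Z_{j-2}$, and put $c_i:=(g')^ig(g')^{-i}g^{-1}$. The images of the $c_i$ lie in $Z_{j-1}$, and modulo $Z_{j-2}$ they are the distinct powers of the image of $c_1$. By induction, the $c_i$ are orthonormal in $L^2(A,\tau)$. Hence $\tau(g)=\tau(c_ig)\to0$, proving the claim.

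It follows that the tracial states of $A$ span a finite-dimensional space. Since $H$ is amenable, every nonzero quotient of $A$ has an $H$-invariant state, which is a trace. Traces that come from distinct simple quotients are linearly independent, so $A$ has finitely many maximal ideals. Every primitive ideal of $C^*(H)$ is maximal \cite{MR}, and therefore $A$ is the direct sum of its simple quotients. These have finite nuclear dimension, because $C^*(H)$ does \cite{EM}. By \cite{Winter}, the infinite-dimensional ones are $\JS$-stable.
\end{proof}

\section{Left invertible elements in $\JS$-stable algebras}

We use three facts on the Jiang--Su algebra $\JS$. First, it has a unique tracial state $\tau_\JS$, and it contains a positive contraction whose spectral distribution is Lebesgue measure on $[0,1]$ \cite[Theorem 2.1]{Rordam}. Second, if $D$ is separable and $\JS$-stable, there are isomorphisms $\psi_i\colon D\otimes\JS\to D$ with $\psi_i(y\otimes1)\to y$ for all $y\in D$ \cite[Theorem 2.2]{TW}.

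Third, a unital, exact, $\JS$-stable algebra has strict comparison. That is, if $a_1,a_2$ are positive, $a_2$ is full, and $d_\tau(a_1)<d_\tau(a_2)$ for all tracial states $\tau$, then $a_1$ is a limit of elements $w^*a_2w$. Here $d_\tau(a)=\lim_n\tau(a^{1/n})$. This follows from \cite[Theorem 4.5]{Rordam}, \cite[Proposition 6.2]{ERS} and \cite{Haagerup}.

\begin{lemma}\label{lem:Z}
Let $B$ be a unital, simple, separable, nuclear, $\JS$-stable $C^*$-algebra with a tracial state, and let $D=C([0,1]^l,B)$. If $p,q\in D$ are projections with $\tau(p)<\tau(q)$ for all tracial states $\tau$ of $D$, then the left invertible elements are dense in $qDp$.
\end{lemma}

\begin{proof}
By compactness, $\tau(q)-\tau(p)\geq\varepsilon$ for some $\varepsilon>0$ and all $\tau$. Let $x\in qDp$ and $\delta>0$. We work in $D':=D\otimes\JS$ and identify $D$ with $D\otimes1$. Choose a positive $c\in1\otimes\JS$ that has spectrum $[\delta,2\delta]$ and is uniformly distributed on it. It commutes with $D$. Put $\delta':=\varepsilon\delta/2$ and, using joint functional calculus,
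\[
y_0:=x\,(1-c/|x|)_+,\qquad a_1:=(c+\delta'-|x|)_+\,p,\qquad a_2:=(c-|x^*|)_+\,q .
\]
Then $\|x-y_0\|\leq2\delta$, $a_2y_0=0$ and $y_0^*y_0=(|x|-c)_+^2$. In particular, $y_0^*y_0+a_1\geq\beta p$ for some $\beta>0$.

Every tracial state of $D'$ has the form $\tau'=\tau\otimes\tau_\JS$. The distributions of $|x|$ and $|x^*|$ under $\tau$ restrict to the same measure $\mu$ on $(0,\infty)$, of mass at most one. Hence
\[
d_{\tau'}(a_2)-d_{\tau'}(a_1)=\tau(q)-\tau(p)-\frac1\delta\int_\delta^{2\delta}\mu\big([t,t+\delta')\big)\,dt\geq\varepsilon-\frac{\delta'}{\delta}>0 .
\]
Every simple quotient of $D'$ is isomorphic to $B\otimes\JS$ and so has a tracial state. Thus $a_2$ is full. By strict comparison, there is $w_0\in D'$ with $\|w_0^*a_2w_0-a_1\|<\beta/2$. The element $w:=a_2^{1/2}w_0p$ lies in $qD'p$ and satisfies $w^*y_0=0$. For $0<t\leq1$, the element $y:=y_0+tw$ therefore satisfies
\[
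y^*y=y_0^*y_0+t^2w^*w\geq\tfrac12t^2\beta p,
\]
and $\|y-x\|<3\delta$ if $t$ is small. For large $i$, the element $q\psi_i(y)p\in qDp$ is then left invertible and within $4\delta$ of $x$.
\end{proof}

\end{document}
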